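\documentclass[10pt]{iopart}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Two leg quantum Ising ladder at marginal twist: The end of the direct
melting transition of the antiphase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large next-nearest neighbor coupling the ANNNI chain is a two-leg Ising
ladder perturbed by a twist operator of conformal spin one. We add a three-spin
interaction that tunes the dimension of this operator, and derive its
renormalization group flow in a controlled expansion about the marginal point.
The cubic term of the beta function vanishes, and the flow is decided by a
fourth-order term which we obtain in closed form. The direct conformal
transition between the antiphase and the paramagnet ends on a line of
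Kosterlitz-Thouless type. On this line $\nu=(1+\sqrt3)/4$ and the finite-size gap
closes as $L^{-1}(\ln L)^{-\sqrt2}$. Contrary to an earlier prediction, there is
no weak-coupling fixed point with a nonzero twist. The results also apply to
the chiral Ashkin-Teller model.
\end{abstract}

\maketitle

\nosections
A frustrated magnet with a period-four ground state can disorder in several
ways. The transition may be direct and conformal, it may be direct with a
dynamical exponent different from one, as proposed by Huse and Fisher
\cite{HFchiral}, or it may proceed through a floating phase. The standard example
is the antiphase $\uparrow\uparrow\downarrow\downarrow$ of the ANNNI model,
which melts through a floating phase near the multiphase point \cite{VB}. In the
opposite limit of large next-nearest neighbor coupling, the model splits into two
Ising models \cite{HFdec}. Allen, Azaria and Lecheminant \cite{AAL} described this
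limit by a bosonic field theory in which frustration enters through the twist
operator \cite{NGE}, $\s_1\partial_x\s_2-\s_2\partial_x\s_1$. To reach a phase
diagram they had to assume that the weak-coupling renormalization group (RG) of
Ref.~\cite{GS} remains qualitatively valid for couplings of order one. They left
open whether a direct transition occurs, and expected one in related lattice
models.

Later numerical work finds a floating phase in the ANNNI chain up to large
frustration \cite{BCF}. Analytic control requires a nearly marginal twist. Schulz
\cite{Schulz} showed that this occurs on the Ashkin-Teller line at
$\nu_c=(1+\sqrt3)/4$, the perturbation being irrelevant for $\nu<\nu_c$. What
happens near this point has remained unsettled. From one-loop equations for the
XYZ chain in a field, Dutta and Sen \cite{DS} predicted a line of interacting
fixed points that becomes weakly coupled there. Korovin, Skenderis and Taylor
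\cite{KST} showed that a marginal vector operator renormalizes the metric and
gives anisotropic scaling at leading order. Antunes \cite{Antunes} has
constructed such fixed points for coupled minimal models. Simulations of the
chiral Ashkin-Teller model \cite{NM,LMC} find a chiral transition, and
Ref.~\cite{LMC} finds a small conformal region next to it. Its authors ask
whether the boundary of that region lies at $\nu=\nu_c$.

In this letter we determine the flow near the marginal point to the first order
at which it is decided, which is the fourth. The result, equation (\ref{main})
below, excludes the weakly coupled fixed line and fixes the universal behavior
at the boundary of the conformal transition. The derivation is at the level of
bosonization and perturbative RG, and its small parameters are the twist coupling
and the distance from marginality.

We consider the quantum ANNNI chain with one extra coupling $W$:
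\be
\fl\quad {\cal H}=\sum_n\left[-\Gamma\s^z_n+J_2\,\s^x_n\s^x_{n+2}
-J_1\,\s^x_n\s^x_{n+1}+W\,\s^x_{n-1}\s^z_n\s^x_{n+1}\right].
\label{ham}
\ee
In the ladder picture, $W$ couples a bond of one leg to the transverse field of
the other. Define dual Pauli matrices by $s^x_n=\s^x_n\s^x_{n+1}$ and
$s^y_{n-1}s^y_n=\s^z_n$, and rotate every second one by $\pi$ about the $x$ axis.
This gives an XYZ chain in a field:
\be
{\cal H}=\sum_n\left[J_2\,s^x_ns^x_{n+1}+\Gamma\,s^y_ns^y_{n+1}
+W\,s^z_ns^z_{n+1}-J_1\,s^x_n\right].
\label{xyz}
\ee
The antiphase is the N\'eel state along $x$, and the paramagnet is the N\'eel
state along $y$.

{\sl Continuum limit}.
For $J_1=0$, $\Gamma=J_2$ and $W=-J_2\cos(\pi K/2)$ with $0<K<2$, the chain
(\ref{xyz}) is a critical XXZ chain. It is described by a free boson of action
$S_0$. We set its velocity to one and use chiral fields with
$\langle\varphi(z)\varphi(0)\rangle=-\ln z$, where $z=\tau+\rmi x$, and
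likewise for $\bar\varphi$. We write $J=\rmi\partial\varphi$, $T=J^2/2$, and
similarly $\bar J$ and $\bar T$. The standard bosonization of the spin operators
\cite{GNT,DKO} gives
\be
S=S_0-\int\rmd^2z\left[m\,{\cal E}
+g\left(O_++O_+^\dagger+O_-+O_-^\dagger\right)\right],
\label{action}
\ee
where $\rmd^2z=\rmd\tau\,\rmd x$, $m\propto\Gamma-J_2$ and $g\propto J_1$. The
energy operator ${\cal E}=\cos[\sqrt K(\varphi-\bar\varphi)]$ has dimension $K$,
so that $\nu=1/(2-K)$. The twist operator is made of
\be
\fl\quad O_+=\rme^{\rmi(a\varphi+b\bar\varphi)},\quad
O_-=\rme^{\rmi(b\varphi+a\bar\varphi)},\quad
a=\frac1{\sqrt K}+\frac{\sqrt K}2,\quad b=\frac1{\sqrt K}-\frac{\sqrt K}2 .
\ee
These exponentials are normal ordered. Their cocycle factors play no role below,
because we need only products of neutral pairs.

The operators $O_\pm$ have spin $\pm1$ and dimension $2-\e$, with
\be
\e=2-\frac K4-\frac1K,\qquad a^2=3-\e,\qquad b^2=1-\e .
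\ee
We also put $\gamma=ab$. The theory of Ref.~\cite{AAL} is the case $W=0$, for
which $K=1$ and $\e=3/4$. The twist is marginal at
\be
K_c=4-2\sqrt3,\qquad W_c\simeq-0.666\,J_2,\qquad \gamma=\sqrt3 .
\ee
The chiral Ashkin-Teller model has the same action, up to the identification
$(\varphi,\bar\varphi)\to-(\varphi,\bar\varphi)$, which does not affect the RG
equations.

{\sl Effective Theory and Selection Rules}.
The exponentials allowed by translation symmetry have charges
$n_+(a,b)+n_-(b,a)$ with integer $n_\pm$. Their spin is $n_+^2-n_-^2$, and their
dimension at $K_c$ is $2(n_+^2+n_-^2)+2\sqrt3\,n_+n_-$. The symmetry
$\prod_ns^x_n$ reverses the sign of the boson and forbids terms linear in $J$ or
$\bar J$. Up to total derivatives, the only relevant perturbation is then
${\cal E}$, with $(n_+,n_-)=\pm(1,-1)$. The marginal ones are the twist, $J\bar J$,
$T$ and $\bar T$. The leading irrelevant one has $(n_+,n_-)=\pm(2,-2)$ and
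dimension $2.14$.

We define the integrals of perturbation theory by analytic continuation in the
exponents, as in the sine-Gordon double expansion \cite{AGG}. This discards power
divergences, whose only relevant effect is to shift the critical value of $m$ by
$O(g^2)$. From now on $m$ is measured from that value. Logarithms appear as poles
at $\e=0$.

This scheme respects rotations, so spin is conserved in the RG
\cite{Cardy,Antunes}. Consider a cluster of $N_+$ factors $O_+$ or $O_+^\dagger$
and $N_-$ factors $O_-$ or $O_-^\dagger$. It can produce a pole only in front of a
marginal operator of spin $N_+-N_-$. In addition, charge conservation requires
$N_\pm\equiv n_\pm$ modulo 2. Combining the two rules gives:
\begin{itemize}
\item for $O_+$, $N_+=N_-+1$ with $N_-$ even, hence orders $g,g^5,\dots$;
\item for $J\bar J$, $N_+=N_-$ even, hence orders $g^4,g^8,\dots$;
\item for $T$, $N_+=N_-+2$ even, hence orders $g^2,g^6,\dots$.
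\end{itemize}
The same counting shows that the dimension of ${\cal E}$ is first corrected at
order $g^4$. With $l=\ln\ell$ the logarithm of the length scale, the running
couplings therefore obey
\be
\fl\quad \frac{\rmd g}{\rmd l}=\left[\e+O(g^4)\right]g,\qquad
\frac{\rmd m}{\rmd l}=\left[2-K+O(g^4)\right]m,\qquad
\frac{\rmd\e}{\rmd l}=O(g^4).
\label{rules}
\ee
There is no cubic term to balance $\e g$, and $K$ does not flow at order $g^2$.
The fate of the twist thus depends on the $g^4$ term of $\rmd\e/\rmd l$. To
compute it we first need the flow of the velocity.

{\sl Renormalization of the Velocity}.
For a pair with separation $u=z_1-z_2$,
\be
O_+(z_1)O_+^\dagger(z_2)=u^{-a^2}\bar u^{-b^2}
:\exp\left(auJ+b\bar u\bar J+\dots\right): .
\label{pair}
\ee
The only marginal term that survives the angular integration is
$a^2|u|^{2\e-2}\,T$. The $O_-$ pair gives $\bar T$ in the same way. Pairs smaller
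than $\ell$ therefore add $\kappa\int\rmd^2z\,(T+\bar T)$ to $-S$, where
\be
\kappa=a^2g^2\int_{|u|<\ell}\rmd^2u\,|u|^{2\e-2}=\frac{\pi a^2}{\e}\,g^2\ell^{2\e}.
\label{kappa}
\ee
In such integrated expressions $g$ is the bare coupling.

The conformal Ward identity and
$\int\rmd^2z\,(z-z_i)^{-1}=-\pi\bar z_i$ show that this term acts on correlation
functions as the shear $z_i\to z_i-\pi\kappa\bar z_i$, together with its
conjugate. The operators $T$ and $\bar T$ act on different chiral factors, so
their joint insertion is again this shear and does not change $K$. The velocity
changes by $\delta v/v=-2\pi\kappa$, which is the metric renormalization of
Refs.~\cite{KST,Antunes}. At leading order,
\be
\zeta\equiv-\frac{\rmd\ln v}{\rmd l}=4\pi^2a^2g^2=12\pi^2g^2 .
\label{zeta}
\ee
After each RG step we restore unit velocity by an area-preserving change of
coordinates. The scale $\ell$ then corresponds to a length $\ell\sqrt v$ and a
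time $\ell/\sqrt v$. The local dynamical exponent is
$z_{\rm eff}=1+\zeta+O(\zeta^2)$.

{\sl Renormalization of the Luttinger Parameter}.
Since $J\bar J(z)\,O_\pm(0)\sim\gamma|z|^{-2}O_\pm(0)$, a term
$\lambda\int\rmd^2z\,J\bar J$ in $-S$ shifts $\e$ by
\be
\delta\e=2\pi\gamma\lambda .
\label{shift}
\ee
At order $g^4$, $\lambda$ is generated by the cluster
$O_+(z_1)O_+^\dagger(z_2)O_-(z_3)O_-^\dagger(z_4)$. Let $u=z_1-z_2$ and
$w=z_3-z_4$, and let $R$ be the separation of the midpoints of the two pairs. The
contractions between the pairs give
$|z_{13}z_{24}/z_{14}z_{23}|^{2\gamma}$, with $z_{ij}=z_i-z_j$. The normal ordered
exponential contains $J\bar J$ with coefficient $(au+bw)(b\bar u+a\bar w)$. The
connected contribution to $\lambda$ is therefore
$g^4\int\rmd^2u\,\rmd^2w\,{\cal I}(u,w)$, with
\bea
{\cal I}(u,w)=u^{-a^2}\bar u^{-b^2}w^{-b^2}\bar w^{-a^2}
(au+bw)(b\bar u+a\bar w)\,Y(u,w),
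\label{integrand}\\
Y(u,w)=\int\rmd^2R\left[\left|\frac{R^2-A}{R^2-B}\right|^{2\gamma}-1\right].
\label{Y}
\eea
Here $A=(u-w)^2/4$ and $B=(u+w)^2/4$. The tail $uw/R^2$ is integrated over
circles. This choice is immaterial, because the tail also vanishes on integrating
over the directions of $u$ and $w$. The integral (\ref{Y}) is defined for small
$\gamma$ and then continued. Collisions of operators from different pairs produce
poles only at rational $\gamma$, hence none at $\gamma=\sqrt3$. We now proceed in
three steps.

(i) {\it The function $Y$.} The integrand of (\ref{Y}) is annihilated by
$(A-B)\partial_A\partial_B-\gamma(\partial_A+\partial_B)$. In the variables $u,w$
this reads
\be
uw\,(\partial_w^2-\partial_u^2)Y=2\gamma\,(u\partial_u-w\partial_w)Y .
\ee
Moreover $Y$ is symmetric in $u$ and $w$, and $Y(cu,cw)=|c|^2Y(u,w)$ for complex
$c$. Writing $Y(y)=Y(1,y)$, we obtain $Y(y)=|y|^2Y(1/y)$ and
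\be
y(1-y^2)\,\partial_y^2Y+4\gamma y\,\partial_yY-2\gamma Y=0,
\label{ode}
\ee
together with the conjugate equation.

Near $y=0$ the solutions of (\ref{ode}) are $f_1=y-\gamma y^2+\dots$ and
$f_0=1+2\gamma f_1\ln y+O(y^2)$. Single-valuedness imposes
$Y=c_0(f_1\bar f_0+f_0\bar f_1)+c_1|f_1|^2$. The term of $Y$ linear in $y$ comes
from the first order of (\ref{Y}) in $\gamma$, which is
\be
\gamma\int\rmd^2R\,\ln\left|\frac{R^2-A}{R^2-B}\right|^2
=2\pi\gamma\,(|A|-|B|)=-\pi\gamma\,(y+\bar y).
\ee
Hence $c_0=-\pi\gamma$, and
\be
\fl\quad Y=-\pi\gamma(y+\bar y)+\pi\gamma^2(y^2+\bar y^2)
-2\pi\gamma^2|y|^2\ln|y|^2+c_1|y|^2+\dots .
\label{small}
\ee
The constant $c_1$ will not be needed.

(ii) {\it The integral over shapes.} Let
\be
\fl\quad I=\int\rmd^2y\,{\cal I}(1,y)
=b^2\int\rmd^2y\,|y|^{2\e}\left(1+\frac ab\,y^{-1}\right)
\left(\bar y^{-3}+\frac ab\,\bar y^{-2}\right)Y,
\label{I}
\ee
and $M_{p,q}=\int\rmd^2y\,|y|^{2\e}y^p\bar y^qY$, both defined by continuation.
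Integrating (\ref{ode}) by parts gives, with $n=p+\e$,
\be
\fl\quad (n+2)(n+3)M_{p+1,q}+\gamma(4n+6)M_{p,q}-n(n+1)M_{p-1,q}=0 .
\label{rec}
\ee
The same relation holds in $q$. We use it at $p=-1$ and at $q=-2$, with
$a/b=\gamma(1+\e+\dots)$. It allows the following replacements inside (\ref{I}):
\be
\fl\quad 1+\frac ab\,y^{-1}\to\frac\e2\left(\gamma y^{-1}-y^{-2}\right),\qquad
\bar y^{-3}+\frac ab\,\bar y^{-2}\to
\frac\e2\left(3\gamma\bar y^{-2}+\bar y^{-1}\right).
\ee
Each coefficient has relative corrections of order $\e$.

Only the double poles of the moments therefore contribute as $\e\to0$, and these
come from the logarithms in $Y$. At small $y$, every logarithmic term contains at
least one power of $y$ and one of $\bar y$. Of the four moments that occur, only
$M_{-2,-2}$ acquires a double pole there. By the inversion property, only
$M_{-1,-1}$ acquires one at large $y$. From (\ref{small}), both are equal to
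$2\pi^2\gamma^2/\e^2$ at leading order. Thus
\be
I=\frac{\e^2}4\left(\gamma M_{-1,-1}-3\gamma M_{-2,-2}\right)+O(\e)
=-\pi^2\gamma^3+O(\e).
\label{Ivalue}
\ee

(iii) {\it Subdivergences.} By the selection rules, the only subclusters with
poles are the two neutral pairs. Insert (\ref{small}) in (\ref{integrand}) and
average over the relative direction of $u$ and $w$. For $|w|\ll|u|$, and by
symmetry for $|u|\ll|w|$, one finds
\be
{\cal I}\simeq{\cal I}_0=\pi\gamma(\gamma^2-a^2)\,|uw|^{2\e-2}
=-\pi\gamma a^2\,\e\,|uw|^{2\e-2}.
\label{tail}
\ee
The factor $\e$ removes the double pole in $\lambda$, as (\ref{rules}) requires.
It still leaves a contribution to the simple pole.

To extract this contribution, we impose an infrared cutoff $\rho(|u|,|w|)<L$.
Here $\rho$ is smooth, symmetric and homogeneous of degree one, and equals the
larger of its arguments when their ratio exceeds two. Integration over the size
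and orientation of the cluster gives
\be
\int_{\rho<L}\rmd^2u\,\rmd^2w\,{\cal I}
=\frac{\pi}{2\e}\,L^{4\e}\int\rmd^2y\,\rho(1,|y|)^{-4\e}\,{\cal I}(1,y).
\ee
As $\e\to0$, the factor $\rho^{-4\e}$ matters only at large $y$. There it changes
$\e\int_{|y|>1}\rmd^2y\,|y|^{2\e-2}=-\pi$ into
$\e\int_{|y|>1}\rmd^2y\,|y|^{-2\e-2}=+\pi$. Since $a^2=\gamma^2$ at $\e=0$, the
$y$ integral tends to $I-2\pi^2\gamma^3=-3\pi^2\gamma^3$.

We must also include the two graphs in which one pair is replaced by its
counterterm, that is, by minus the term (\ref{kappa}). They give
\be
-2\int_{|u|<L}\rmd^2u\int_{|w|<\ell}\rmd^2w\;{\cal I}_0
=\frac{2\pi^3\gamma a^2}{\e}\,(L\ell)^{2\e}.
\ee
The total pole is $(-\frac32+2)\pi^3\gamma^3g^4/\e$. It is independent of $L$, and
it is unaffected by finite changes of the counterterm. The part of $\lambda$
generated below the scale $\ell$ is therefore $\pi^3\gamma^3g^4\ell^{4\e}/2\e$,
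so that
\be
\frac{\rmd\lambda}{\rmd l}=2\pi^3\gamma^3g^4 .
\label{lambda}
\ee

Step (iii) reverses the sign suggested by (\ref{Ivalue}) alone, so we check it
with a sharp cutoff at $\e=0$. Clusters in a shell of sizes contribute
$2\pi Ig^4=-2\pi^3\gamma^3g^4$ to $\rmd\lambda/\rmd l$. The same step shears the
metric by $\mu=-2\pi^2a^2g^2\rmd l$. The cutoff circle of the new metric has radius
$\ell(1-\mu\cos2\theta)$ in the old one, and the pairs between the two curves
must also be integrated out. By (\ref{pair}), an $O_+$ pair carries $J\bar J$ with
weight $\gamma g^2u^{-2}$, and so contributes $-\pi\mu\gamma g^2$. An $O_-$ pair
contributes the same amount. Together they add $4\pi^3\gamma^3g^4$ to
$\rmd\lambda/\rmd l$, and the sum is again (\ref{lambda}).

Equations (\ref{shift}) and (\ref{lambda}) give
$\rmd\e/\rmd l=4\pi^4\gamma^4g^4=36\pi^4g^4$. In terms of the quantity
(\ref{zeta}), which does not depend on the normalization of $g$, we arrive at our
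main result:
\be
\fl\quad \frac{\rmd\zeta}{\rmd l}=2\e\,\zeta+O(\zeta^3),\qquad
\frac{\rmd\e}{\rmd l}=\frac{\zeta^2}4\left[1+O(\e,\zeta^2)\right],\qquad
\frac{\rmd\ln v}{\rmd l}=-\zeta .
\label{main}
\ee

{\sl Phase Diagram}.
Near the marginal point, $\rmd\e/\rmd l$ is strictly positive whenever
$\zeta\neq0$. Hence {\it there is no weak-coupling fixed point with a nonzero
twist}, on either side of $K_c$. A truncated calculation can easily suggest one.
In terms of a redefined coupling $\e'=\e+cg^2$, the flow becomes
\be
\fl\quad \frac{\rmd g}{\rmd l}=(\e'-cg^2)\,g,\qquad
\frac{\rmd\e'}{\rmd l}=2cg^2(\e'-cg^2)+36\pi^4g^4 .
\ee
Without the last term there would be a fixed line $g^2\propto\e'$. This is the
form of the line found in Ref.~\cite{DS}. Along it the flow of $K$ is of order
$g^4$, which one-loop equations do not determine. The fixed points of
Ref.~\cite{Antunes} rely on a nearly marginal scalar generated at order $g^2$,
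which charge conservation forbids here.

The flow (\ref{main}) has the Kosterlitz-Thouless form, with $z_{\rm eff}-1$ in
the role of the fugacity. At leading order it has two invariants,
\be
t=\frac{\zeta^2}8-\e^2\qquad{\rm and}\qquad
v\left(\frac{\zeta}{\sqrt8}-\e\right)^{-\sqrt2}.
\label{inv}
\ee
Higher orders displace the separatrix $\e=-\zeta/\sqrt8$ by $O(\zeta^2)$, and we
measure $t$ from its true position. On the lattice, the initial values are
$\zeta\propto J_1^2$ and $\e=\e(W)+O(J_1^2)$. The separatrix therefore defines a
line $W-W_c=O(J_1^2)$ on the surface $m=0$, with a nonuniversal coefficient. We
shall also use $K\simeq K_c(1+\e/\sqrt3)$. There are three regimes.

For $\e<0$ and $t<0$, the twist flows to zero and $\e\to-\sqrt{|t|}$. The antiphase
melts directly into the paramagnet through a conformal transition. As the
boundary of this region is approached, (\ref{inv}) gives
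\be
\nu\simeq\nu_c-\sqrt{|t|/48},\qquad v\propto|t|^{1/\sqrt2}.
\ee
The exponent $\nu$ has a square-root cusp, and the velocity of the critical mode
vanishes with an irrational exponent.

On the boundary $t=0$, $\e<0$, one has $\e\simeq-1/(2l)$, $\zeta\simeq\sqrt2/l$ and
$v\propto l^{-\sqrt2}$. The gap of a critical chain of length $L$, and the specific
heat at low temperature $T$, behave as
\be
\Delta E\propto\frac1{L\,(\ln L)^{\sqrt2}},\qquad C\propto T\,|\ln T|^{\sqrt2}.
\label{gapL}
\ee
Away from criticality, (\ref{rules}) gives
$m(l)\propto m\,\ell^{1/\nu_c}\,l^{K_c/(2\sqrt3)}$. We stop the flow when
$|m(l)|\sim1$, and use $\xi\sim\ell\sqrt v$ and $\Delta E\sim\sqrt v/\ell$. With
$\Lambda=\ln(1/|m|)$ and $\hat\nu=(3-\sqrt3)/12$, this yields
\be
\xi\propto|m|^{-\nu_c}\,\Lambda^{-\hat\nu-1/\sqrt2},\qquad
\Delta E\propto|m|^{\nu_c}\,\Lambda^{\hat\nu-1/\sqrt2}.
\ee
Thus $\nu=\nu_c$ along the whole weak-coupling part of the boundary. For that
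part, this answers the question raised in Ref.~\cite{LMC}.

At the stopping scale the theory is a sine-Gordon model with a weak twist. The
matrix elements of $O_\pm$ between one-soliton states of rapidity $\theta$ are
nonzero and proportional to $\rme^{\pm\theta}$ \cite{LZ}. In the antiphase they add
up to $\cosh\theta$, which is a chemical potential for the domain walls.
Reversing $m$ is equivalent to reversing the sign of $O_-$. In the paramagnet they
therefore combine into $\sinh\theta$, which displaces the minima of the dispersion
by $\pm q$ with $q\xi\propto g(l)$. On the boundary,
\be
q\,\xi\propto\Lambda^{-1/2}.
\ee
This decay is so slow that it will be hard to distinguish from the constant
$q\xi$ that is used to identify a chiral transition \cite{HFchiral,LMC}.

In the remaining region the flow runs away along the direction
$\zeta=\sqrt8\,\e$. For $t>0$ one has $\rmd\e/\rmd l=2(\e^2+t)$. Just beyond the
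boundary, strong coupling is therefore reached only at the scale
\be
\ln\ell_*\simeq\frac{\pi}{2\sqrt t}.
\ee
On the way, $z_{\rm eff}-1$ lingers near its minimum $\sqrt{8t}$, which mimics a
line of chiral transitions with continuously varying exponents. For
$|m|\gg\ell_*^{-1/\nu_c}$ the flow stops while the twist is still weak, and the
chain is in the antiphase or the paramagnet. If a floating phase opens at the
boundary, its width is thus at most of order $\exp[-\pi/(2\nu_c\sqrt t)]$, up to
powers of $t$. If a chiral transition follows instead, it belongs to a fixed
point at finite coupling, and its exponents do not join those of the
Ashkin-Teller line continuously.

Our expansion does not decide between these strong-coupling outcomes. Nor does it
settle the existence of a Lifshitz point in the pure ANNNI chain, where $\e=3/4$ is
not small. Numerical tests will also have to allow for the slowly decaying
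operator of dimension $2.14$.

In summary, a three-spin coupling turns the twisted Ising ladder into a
weak-coupling problem, whose flow we have obtained without any assumption about
couplings of order one. The direct conformal melting of the antiphase ends on a
line of Kosterlitz-Thouless type, marked by a vanishing velocity and by the
universal logarithms (\ref{gapL}). No weakly coupled chiral fixed point lies
beyond it.

\section*{References}
\begin{thebibliography}{99}
\bibitem{HFchiral} Huse D A and Fisher M E 1982 {\it Phys. Rev. Lett.} {\bf 49} 793
\bibitem{VB} Villain J and Bak P 1981 {\it J. Physique} {\bf 42} 657
\bibitem{HFdec} Huse D A and Fisher M E 1982 {\it J. Phys. C} {\bf 15} L585
\bibitem{AAL} Allen D, Azaria P and Lecheminant P 2001 {\it J. Phys. A} {\bf 34} L305
\bibitem{NGE} Nersesyan A A, Gogolin A O and Essler F H L 1998 {\it Phys. Rev. Lett.} {\bf 81} 910
\bibitem{GS} Giamarchi T and Schulz H J 1988 {\it J. Phys. France} {\bf 49} 819
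\bibitem{BCF} Beccaria M, Campostrini M and Feo A 2007 {\it Preprint} cond-mat/0702676
\bibitem{Schulz} Schulz H J 1983 {\it Phys. Rev. B} {\bf 28} 2746
\bibitem{DS} Dutta A and Sen D 2003 {\it Phys. Rev. B} {\bf 67} 094435 (cond-mat/0208216)
\bibitem{KST} Korovin Y, Skenderis K and Taylor M 2013 {\it Preprint} arXiv:1304.7776
\bibitem{Antunes} Antunes A 2026 {\it Preprint} arXiv:2602.12341
\bibitem{NM} Nyckees S and Mila F 2022 {\it Phys. Rev. Research} {\bf 4} 013093
\bibitem{LMC} L\"uscher B E, Mila F and Chepiga N 2023 {\it Preprint} arXiv:2308.07144
\bibitem{GNT} Gogolin A O, Nersesyan A A and Tsvelik A M 1998 {\it Bosonization and Strongly Correlated Systems} (Cambridge University Press)
\bibitem{DKO} Dmitriev D V, Krivnov V Ya and Ovchinnikov A A 2002 {\it Phys. Rev. B} {\bf 65} 172409
\bibitem{AGG} Amit D J, Goldschmidt Y Y and Grinstein G 1980 {\it J. Phys. A} {\bf 13} 585
\bibitem{Cardy} Cardy J L 1993 {\it Nucl. Phys. B} {\bf 389} 577
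\bibitem{LZ} Lukyanov S and Zamolodchikov A 2001 {\it Preprint} hep-th/0102079
\end{thebibliography}

\end{document}
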